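\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ST}{\mathcal{S}_{\mathcal{T}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Finite differences and Hilbert cubes\\ in sets with square conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dietmann, Elsholtz and Ruzsa, and independently Croot, Mao and Yip, showed that
a Hilbert cube of squareful numbers in $[1,N]$ has dimension $O(\log N)$, and
that it suffices to impose the condition $p\mid n\Rightarrow p^2\mid n$ for a
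positive proportion of the primes. We give a short proof which needs neither a
sieve nor an addition theorem. It consists in taking the alternating sum of
$x(x^{p-1}-1)^2$ over the cube.
\end{abstract}

\section{Introduction}

\subsection{Aims}
The main theorem of Dietmann, Elsholtz and Ruzsa \cite[Theorem 1.4]{DER} bounds
the dimension $d$ of a Hilbert cube
\[
 \HH(a_0;a_1,\ldots,a_d)=a_0+\{0,a_1\}+\cdots+\{0,a_d\}
\]
none of whose elements is divisible exactly once by a prime from a given set.
Our aim is to prove this theorem, in full generality, from Fermat's little
theorem and Chebyshev's upper bound for the primes.

\subsection{Notation}
The letter $p$ is reserved for primes, and $\theta(t)=\sum_{p\le t}\log p$.
We write $p\,\|\,n$ if $p\mid n$ and $p^2\nmid n$. The generators
$a_1,\ldots,a_d$ of a cube may be repeated. The sum of the elements of a
subset $\A$ of $\Z_q=\Z/q\Z$ is denoted by $\Sigma(\A)$.

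\subsection{Tools}
The whole argument rests on the following lemma, which is proved in
Section~\ref{sec:key}.

\begin{lemma}\label{key}
Let $a_0$ be any integer, and let $a_1,\ldots,a_{2p-1}$ be integers not
divisible by $p$. Then $p\,\|\,h$ for some $h\in\HH(a_0;a_1,\ldots,a_{2p-1})$.
\end{lemma}

The cube $\HH(p^2-p+1;1,\ldots,1)$ of dimension $2p-2$ shows that $2p-1$ cannot
be lowered.

We also use Chebyshev's estimate in the form $\theta(t)\le t\log 4$
(see \cite[Theorem 415]{HW}). By partial summation it gives, for $z\ge1$,
\begin{equation}\label{cheb}
 \sum_{p\le z}\frac{\log p}{\sqrt p}
 =\frac{\theta(z)}{\sqrt z}+\frac12\int_1^z\frac{\theta(t)}{t^{3/2}}\,dt
 \le (2\log 4)\sqrt z\le 3\sqrt z .
\end{equation}

\subsection{Main result and applications}
For subset sums ($a_0=0$) in the squareful numbers up to $N$, Gyarmati,
S\'ark\"ozy and Stewart \cite{GSS} obtained
$d\ll(\log N)^3(\log\log N)^{-1/2}$. Dietmann and Elsholtz \cite{DE} proved
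$d\ll(\log N)^2$ for all cubes. The bound $d\ll\log N$ is due to
\cite{DER} and, independently, to Croot, Mao and Yip
\cite[Theorem 2.1]{CMY}. The latter authors also show that it has the right
order, and that $d\ll\log N/\log\log N$ for distinct generators. Here is
Theorem 1.4 of \cite{DER}, with an explicit constant.

\begin{theorem}[Hilbert cubes with square conditions]\label{main}
Fix an integer $r\ge2$, a real number $\tau>0$ and a set $\T$ of primes such that
\begin{equation}\label{hyp}
 \sum_{p\in\T,\ p\le y}\frac{\log p}{\sqrt p}\ge(\tau+o(1))\sqrt y
 \qquad(y\to\infty).
\end{equation}
Let $\ST$ consist of the integers $n\ge0$ for which $p\in\T$ and $p\mid n$
imply $p^r\mid n$. If $a_0\ge0$ and $a_1,\ldots,a_d\ge1$ are integers with
$\HH(a_0;a_1,\ldots,a_d)\subset\ST\cap[0,N]$, then
\[
 d\le\Bigl(\frac{100}{\tau^2}+o(1)\Bigr)\log N\qquad(N\to\infty),
\]
where the term $o(1)$ depends only on $\T$ and $\tau$. In particular
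$d\ll_\tau\log N$ for large $N$.
\end{theorem}

\begin{remark}
As $0\in\ST$, the theorem covers subset sums, whether or not the empty sum is
included. The meaning of ``large $N$'' has to depend on $\T$: the primes
exceeding $K$ satisfy \eqref{hyp} with $\tau=2$, and then $\ST$ contains the
cube $\{1,\ldots,K\}$ of dimension $K-1$.
\end{remark}

We recover Corollary 1.5, Corollary 1.7 and Theorem 1.8 of \cite{DER}.

\begin{corollary}[Hilbert cubes in arithmetic sets]\label{cor}
A Hilbert cube with positive generators in $\mathcal S\cap[1,N]$ has dimension
$O_{\mathcal S}(\log N)$ if $\mathcal S$ is
\begin{itemize}
\item[(a)] the set of squareful numbers, or
\item[(b)] the set of values of a positive definite integral binary quadratic
form, or
\item[(c)] the multiplicative semigroup generated by a set of primes whose
complement in the primes satisfies \eqref{hyp} for some $\tau>0$.
\end{itemize}
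\end{corollary}

\subsection{Comparison with earlier proofs}
The proof in \cite{DER} starts from Olson's addition theorem. A homomorphism
$\Z_p\to\Z_q$, constructed in three lemmas, then shows that the generators
occupy $O(\sqrt p)$ classes modulo each $p\in\T$, and Gallagher's larger sieve
is applied. The sieve counts distinct integers, so repeated generators call for
a further argument. Croot, Mao and Yip allow repetitions. They describe their
proof as a local version, modulo $p^2$, of a method which combines the larger
sieve with the theory of zero-sum-free and incomplete sequences.\footnote{We
rely here on Sections 1 and 2 of \cite{CMY}, and have not seen the proof in its
Section 4. A statement like Lemma~\ref{key} may well occur there. Our
contribution is the proof of the lemma by a single identity.}
In the proof below, one identity replaces the additive combinatorics, and the
inequality $a_1\cdots a_d\le N^d$ replaces the sieve. Repetitions need no
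attention.

The closest model is the treatment of arithmetic progressions in
\cite[Section 3]{DE}. It contains the case $a_1=\cdots=a_{2p-1}$ of
Lemma~\ref{key}, followed by a product over the small primes. Counting prime
divisors of $a_1\cdots a_d$ is a standard device. Identity \eqref{diff} is
classical, and iterated differences were already Hilbert's reason for
introducing his cubes \cite{Hilbert}. Detecting a congruence by a polynomial of
low degree is Chevalley's idea \cite{Chevalley}; see Schanuel \cite{Schanuel}
for prime power moduli and Sun \cite{Sun} for alternating sums over subsets.

Theorem~\ref{main} no longer depends on the additive results of \cite{DER}
(Theorem 1.2 and Corollary 1.3 there). They are of independent interest,
however, and Section~\ref{sec:pm} gives a short proof of a statement containing
both.

\begin{proposition}[Subset sums modulo $pm$]\label{pm}
Let $q=pm$ and $k=\lceil2\sqrt p\,\rceil$. Suppose that $\B\subset\Z_q$ meets at
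least $2k+2$ classes modulo $p$ and has an element $b$ which is not a multiple
of $m$. Then for every $a_0\in\Z_q$ there is $\A\subset\B$ such that
$a_0+\Sigma(\A)$ is zero modulo $p$ but not modulo $q$.
\end{proposition}

In \cite{DER} one needs $4k+1$ classes for $a_0=0$, and $5k+2$ classes for
general $a_0$ and $q=p^\ell$, $\ell>1$. In the latter case any element prime to
$p$ serves as $b$.

\section{Proofs}

\subsection{Proof of Lemma \ref{key}}\label{sec:key}
Put $n=2p-1$ and
\[
 f(x)=x\,(x^{p-1}-1)^2 ,
\]
a monic polynomial of degree $n$. The operator $g(x)\mapsto g(x+a)-g(x)$ turns a
leading term $cx^j$ into $jac\,x^{j-1}$. Applying it to $f$ with
$a=a_1,\ldots,a_n$ in turn, and setting $x=a_0$, we get
\begin{equation}\label{diff}
 \sum_{I\subset\{1,\ldots,n\}}(-1)^{n-|I|}f\Bigl(a_0+\sum_{i\in I}a_i\Bigr)
 =n!\,a_1\cdots a_n .
\end{equation}
The right side is not divisible by $p^2$, because $n<2p$ and $p\nmid a_i$ for
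$i\ge1$. So $p^2\nmid f(h)$ for some $h$ in the cube. Then $p^2\nmid h$, since
$h$ divides $f(h)$. Also $p\mid h$, since otherwise $p\mid h^{p-1}-1$ by Fermat's
little theorem, and $p^2$ would divide $f(h)$. \qed

\subsection{Proof of Theorem \ref{main}}
Let $p\in\T$ and $p\le d/4$. No element $h$ of the cube satisfies $p\,\|\,h$, so
by Lemma~\ref{key} fewer than $2p-1$ of $a_1,\ldots,a_d$ are prime to $p$.
Thus $p$ divides at least $d/2$ of them, and
\[
 \prod_{p\in\T,\ p\le d/4}p^{\,d/2}\le a_1\cdots a_d\le N^d,
 \qquad\text{that is,}\qquad
 \sum_{p\in\T,\ p\le d/4}\log p\le 2\log N .
\]
It remains to insert the weight $1/\sqrt p$. Let $N\ge3$. Using \eqref{cheb} for
the primes $p\le\log N$ and the last inequality for the others, we find
\[
 \sum_{p\in\T,\ p\le d/4}\frac{\log p}{\sqrt p}
 \le 3\sqrt{\log N}+\frac{2\log N}{\sqrt{\log N}}=5\sqrt{\log N}.
\]
Fix $0<\sigma<\tau$. By \eqref{hyp} the left side is at least $\sigma\sqrt{d/4}$
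once $d\ge d_0(\T,\sigma)$. Hence
$d\le\max\{d_0,\ 100\,\sigma^{-2}\log N\}$. As $\sigma$ can be taken arbitrarily
close to $\tau$, the theorem follows. \qed

\section{Proof of Corollary \ref{cor}}
In each case we name a set $\T$ which satisfies \eqref{hyp} and for which
$\mathcal S\subset\ST$, with $r=2$. In (a) take all primes; \eqref{hyp} holds
with $\tau=2$ by the prime number theorem. In (c) take the complement of the
generating set.

In (b) let the form be $ax^2+bxy+cy^2$, with discriminant $D<0$, and take the
odd primes with $\bigl(\frac Dp\bigr)=-1$. They satisfy \eqref{hyp} with
$\tau=1$, by quadratic reciprocity and the prime number theorem for arithmetic
progressions. Such a prime does not divide $a$, as otherwise
$D\equiv b^2\pmod p$. If it divides $n=ax^2+bxy+cy^2$, then
$4an=(2ax+by)^2-Dy^2$ forces $p\mid y$, and then $p\mid x$. So $p^2\mid n$. \qed

\section{Subset sums modulo $pm$, proof of Proposition \ref{pm}}\label{sec:pm}
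In this section only, we use Olson's theorem \cite[Theorem 1]{Olson}: the subset
sums of more than $2\sqrt p$ distinct non-zero residues modulo $p$ cover $\Z_p$.

Leaving out the classes of $0$ and $b$ modulo $p$, choose disjoint sets
$\B_1,\B_2\subset\B$, each consisting of $k>2\sqrt p$ elements that are distinct
modulo $p$. Let $X\subset\Z_q$ be the set of subset sums of $\B_1$. By Olson's
theorem $|X|\ge p$. The subset sums of $\B_1\cup\{b\}$ form the set
$Y=X\cup(X+b)$. If $|Y|\le p$, then $|X|=p$ and $X+b=X$. Summing the elements of
both sides gives $pb=0$ in $\Z_q$, although $b$ is not a multiple of $m$.

So $|Y|>p$, and two different elements $y_1,y_2\in Y$ agree modulo $p$. As in
\cite[Lemma 2.2]{DER}, Olson's theorem now supplies a subset sum $s$ of $\B_2$
with $a_0+y_1+s\equiv0\pmod p$. The elements $a_0+y_1+s$ and $a_0+y_2+s$ both
have the form $a_0+\Sigma(\A)$ with $\A\subset\B$, and both vanish modulo $p$.
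They differ in $\Z_q$, so one of them is non-zero. \qed

\end{document}
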